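\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\L}{\mathrm{L}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[A singular parabolic solution in closed form]{A singular solution in closed form for parabolic equations on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auscher, Egert and Kosmala have shown that, for each $p>6$, some uniformly parabolic equation on the line with a complex coefficient has a weak solution that is not locally $p$-integrable. We give a short proof of their theorem. The solution is written down in closed form, and the coefficient is a rational function on either side of the singular time. Ellipticity comes down to checking that one quartic polynomial has positive coefficients.
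\end{abstract}

\maketitle

\section{Introduction}
\label{sec: intro}

Weak solutions of uniformly parabolic equations in divergence form are continuous when the coefficients are real, by the theorem of Nash~\cite{Nash}. With complex coefficients they can be unbounded. Examples are due to Frehse and Meinel~\cite{FM} in three or more space dimensions and to Mooney~\cite{Mooney} in two or more. The remaining dimension was settled recently by Auscher, Egert and Kosmala~\cite{AEK}, whose proof is the only one we know of. This note obtains their results from a single explicit formula.

We keep the setting of~\cite{AEK}. The equation is
\begin{align}
\label{eq: PDE}
    \partial_t u - \partial_x \bigl(a(t,x)\, \partial_x u\bigr) = 0,
\end{align}
and we call the complex function $a$ \emph{admissible} if it is measurable, bounded and strictly accretive, that is, $\Re a \geq \lambda$ almost everywhere for some $\lambda>0$. Write $Q_r(t_0,x_0) \coloneqq (t_0-r^2,t_0) \times (x_0-r,x_0+r)$. A function $u$ is a \emph{solution} in $\R^2$, or in $(-\infty,0)\times\R$, if on each such cylinder in the domain both $u$ and $\partial_x u$ are square integrable and \eqref{eq: PDE} holds distributionally. The first result rules out a local $\L^\infty$-bound of De Giorgi--Nash--Moser type.

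\begin{thm}[\cite{AEK}]
\label{thm: unbounded}
For some admissible coefficient on $(-\infty,0)\times\R$, equation \eqref{eq: PDE} has a solution in $(-\infty,0)\times\R$ that does not belong to $\L^\infty(Q_1(0,0))$.
\end{thm}

Every solution is locally integrable to some power larger than $6$, determined by the ellipticity constants; see~\cite{ABES}. The second result, which contains the first, says that no such power works for all admissible coefficients.

\begin{thm}[\cite{AEK}]
\label{thm: Lp}
For each $p>6$ there are an admissible coefficient $a \colon \R^2 \to \C$ and a solution $u$ of \eqref{eq: PDE} in $\R^2$ such that
\begin{align*}
    \|u\|_{\L^p(Q_r(0,0))} = \infty \qquad \text{for all } r>0.
\end{align*}
\end{thm}

Here is the example. Given $m \in (0,\frac14)$, put
\begin{align}
\label{eq: parameters}
    z \coloneqq \sqrt{\frac{1-m}{2}} + \ii \sqrt{\frac{1+m}{2}}, \qquad \mu \coloneqq -z^2,
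\end{align}
so that $|z|=|\mu|=1$, $\Re z>0$ and $\Re\mu = m$. For a small $\eps>0$ and with principal powers, define
\begin{align}
\label{eq: v}
    v(t,x) \coloneqq
    \begin{dcases}
        \frac{x\,(\eps x^2-t)}{(z x^2-t)^{1+\mu}} & \text{if } t<0,\\[4pt]
        \frac{\eps}{z^{1+\mu}}\, \frac{x}{(x^2+t)^{\mu}} & \text{if } t>0.
    \end{dcases}
\end{align}
The solution and the coefficient are
\begin{align*}
    u = \partial_x v, \qquad a = \frac{\partial_t v}{\partial_x^2 v}.
\end{align*}
The equation holds by design and the size of $u$ is dictated by scaling, so the point is to show that $a$ is admissible. For $t>0$ this is immediate. For $t<0$, the relation $\mu=-z^2$ leads in the limiting case $\eps=0$ to the identity
\begin{align*}
    \Re \frac1a = 2(1+m)(1-4m)\, \frac{|t|\,x^2}{|zx^2-t|^2}.
\end{align*}
The right-hand side is positive except on the two coordinate axes, and the term $\eps x^2$ in \eqref{eq: v} supplies positivity there. We deduce the theorems from admissibility in Section~\ref{sec: primitive} and verify admissibility in Sections~\ref{sec: negative} and~\ref{sec: positive}. Only calculus is used.

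Several ingredients come from earlier work. Self-similar solutions with a non-real exponent are the spiraling solutions of Mooney~\cite{Mooney}, who also points out that profiles can be assembled from powers of a quadratic polynomial. Both \cite{Mooney} and~\cite{AEK} recover the coefficient from a prescribed function. The passage from $\partial_t v = a\,\partial_x^2 v$ to \eqref{eq: PDE} by differentiation is a standard device in one dimension, used for instance by Dong and Li~\cite{DL}. The range of $m$ and the last step of the proof of Theorem~\ref{thm: Lp}, an integration over the inside of a parabola, are as in~\cite{AEK}.

What is new is the function \eqref{eq: v}. In~\cite{AEK} the exponent is real, and the profile is made from two real solutions of an ODE, which are joined by steering a Riccati equation along three arcs in the complex plane. The solution is then continued past $t=0$ by means of the Lions--Magenes lemma and the heat semigroup on uniformly local spaces. Formula \eqref{eq: v} replaces all of these steps. The two examples differ in features that the theorems do not record: the coefficient in~\cite{AEK} is real outside a transition region, while the one here is rational and smooth in each of the half-planes $t<0$ and $t>0$.

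\section{The equation for the primitive}
\label{sec: primitive}

Both theorems rest on the following statement, which is proved in the next two sections.

\begin{prop}
\label{prop: main}
Let $m \in (0,\frac14)$ and let $v$ be given by \eqref{eq: parameters} and \eqref{eq: v}. If $\eps>0$ is small enough, then there is an admissible $a \colon \R^2 \to \C$ such that
\begin{align}
\label{eq: nondivergence}
    \partial_t v = a\, \partial_x^2 v
\end{align}
at every point with $t \neq 0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm: Lp}]
Apply the proposition with $m \coloneqq \frac{3}{2p} \in (0,\frac14)$ and set $u \coloneqq \partial_x v$. Since $\Re z>0$, each of the two expressions in \eqref{eq: v} is smooth up to the boundary of its half-plane, except at the origin. Moreover,
\begin{align}
\label{eq: scaling}
    v(r^2t,rx) = r^{1-2\mu}\, v(t,x), \qquad r>0.
\end{align}
Let $\varrho \coloneqq (x^2+|t|)^{1/2}$. Rescaling to the compact set $\{\varrho=1\}$ gives, for $t\neq0$,
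\begin{align*}
    |v| \leq C\varrho^{1-2m}, \qquad |u| \leq C\varrho^{-2m}, \qquad |\partial_t v| + |\partial_x u| \leq C\varrho^{-1-2m}.
\end{align*}
The area of $\{\varrho<r\}$ is a constant times $r^3$, and $2(1+2m)<3$. Hence all four functions lie in $\L^2_\loc(\R^2)$.

For fixed $x\neq0$, both expressions in \eqref{eq: v} tend to $\eps z^{-1-\mu} x|x|^{-2\mu}$ as $t\to0$, so $v(\cdot,x)$ extends to a continuous, piecewise smooth function on $\R$. For fixed $t\neq0$, the function $v(t,\cdot)$ is smooth. Integrating by parts along these lines and using Fubini's theorem, we see that the pointwise derivatives $\partial_t v$, $\partial_x v$ and $\partial_x u$ are also the distributional ones on $\R^2$. Thus \eqref{eq: nondivergence} is an identity of distributions, and its derivative in $x$ is \eqref{eq: PDE}. So $u$ is a solution in $\R^2$.

Finally, $u(-1,0)=1$, so there is $\delta\in(0,1)$ with $|u(-1,y)|\geq\frac12$ for $|y|\leq\delta$. By \eqref{eq: scaling}, we have $|u(-\tau,x)| \geq \frac12\tau^{-m}$ whenever $\tau>0$ and $|x|\leq\delta\sqrt{\tau}$. As $mp=\frac32$, it follows for every $r>0$ that
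\[
    \iint_{Q_r(0,0)} |u|^p \dd x \dd t \geq 2^{1-p}\delta \int_0^{r^2} \tau^{\frac12-mp} \dd\tau = \infty. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: unbounded}]
Restrict any pair $(a,u)$ from Theorem~\ref{thm: Lp} to $t<0$, and use that $\L^\infty(Q_1(0,0)) \subset \L^p(Q_1(0,0))$.
\end{proof}

\section{Proof of Proposition~\ref{prop: main}: negative times}
\label{sec: negative}

We abbreviate
\begin{align*}
    \tau \coloneqq -t, \qquad s \coloneqq x^2, \qquad \ell \coloneqq \tau+zs, \qquad \nu \coloneqq 1+\mu,
\end{align*}
so that $v = x(\tau+\eps s)\ell^{-\nu}$. From $\mu=-z^2$ and $|z|=1$ we get
\begin{align}
\label{eq: algebra}
    \mu\bar z = -z, \qquad \bar\mu\nu z = z-\bar z, \qquad \Re(\mu^2) = 2m^2-1.
\end{align}
The first identity gives $\nu\tau-\ell = \mu\tau - zs = \mu\bar\ell$, and therefore
\begin{align*}
    \partial_t v = x\ell^{-\nu-1}\bigl(\nu(\tau+\eps s)-\ell\bigr) = x\ell^{-\nu-1}\bigl(\mu\bar\ell+\eps\nu s\bigr).
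\end{align*}
For the spatial derivative we use the rule
\begin{align}
\label{eq: chain rule}
    \partial_x^2\bigl(x\,g(x^2)\bigr) = x\bigl(6g'(s)+4s\,g''(s)\bigr)
\end{align}
with $g = (\tau+\eps s)\ell^{-\nu}$, for which
\begin{align*}
    g' &= \eps\ell^{-\nu} - \nu z(\tau+\eps s)\ell^{-\nu-1},\\
    g'' &= -2\eps\nu z\ell^{-\nu-1} + \nu(\nu+1)z^2(\tau+\eps s)\ell^{-\nu-2}.
\end{align*}
Altogether, $\partial_t v = x\ell^{-\nu-2}N$ and $\partial_x^2 v = x\ell^{-\nu-2}D$, where
\begin{align*}
    N &\coloneqq \mu|\ell|^2 + \eps\nu s\ell,\\
    D &\coloneqq \nu z(\tau+\eps s)\bigl((2+4\mu)zs-6\tau\bigr) + 2\eps\ell\,(3\ell-4\nu zs).
\end{align*}
Both $N$ and $D$ are homogeneous quadratic polynomials in the real variables $\tau$ and $s$. Hence
\begin{align*}
    \Re(\overline{N}D) = c_0\tau^4 + c_1\tau^3s + c_2\tau^2s^2 + c_3\tau s^3 + c_4s^4,
\end{align*}
where the real coefficients $c_j$ depend polynomially on $\eps$.

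\begin{lem}
\label{lem: quartic}
For all sufficiently small $\eps>0$, the coefficients $c_0,\dots,c_4$ are positive.
\end{lem}

\begin{proof}
\emph{The middle coefficients.} At $\eps=0$ we have, by $\bar\mu z^2=-1$ and \eqref{eq: algebra},
\begin{align*}
    \overline{N}D = -\tau|\ell|^2 \bigl((1+\mu)(2+4\mu)s + 6(z-\bar z)\tau\bigr).
\end{align*}
Here $z-\bar z$ is purely imaginary, and $(1+\mu)(2+4\mu)$ has real part $8m^2+6m-2 = -2(1+m)(1-4m)$. Thus, at $\eps=0$,
\begin{align*}
    \Re(\overline{N}D) = 2(1+m)(1-4m)\, \tau s\, \bigl(\tau^2 + 2(\Re z)\tau s + s^2\bigr).
\end{align*}
Since $m<\frac14$ and $\Re z>0$, the coefficients $c_1,c_2,c_3$ are positive at $\eps=0$. They remain so for small $\eps$.

\emph{The coefficient $c_0$.} At $(\tau,s)=(1,0)$ we have $N=\mu$ and $D=6\eps-6\nu z$. As $\bar\mu\nu z$ is purely imaginary, $c_0 = 6m\eps>0$.

\emph{The coefficient $c_4$.} At $(\tau,s)=(0,1)$ we have $N=\mu+\eps\nu z$ and
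\begin{align*}
    D = \eps z^2\bigl(\nu(2+4\mu)+6-8\nu\bigr) = 2\eps\mu^2(1-2\mu).
\end{align*}
Consequently,
\begin{align*}
    c_4 = 2\eps\Re(\mu-2\mu^2) + O(\eps^2) = 2\eps\,(2+m-4m^2) + O(\eps^2),
\end{align*}
which is positive for small $\eps>0$.
\end{proof}

Fix $\eps$ as in the lemma. On the compact segment $\{\tau,s\geq0,\ \tau+s=1\}$ we have $\Re(\overline{N}D)>0$. So $D$ has no zero there, and $N/D$ is a continuous function whose real part $\Re(\overline{N}D)/|D|^2$ has a positive minimum. Being homogeneous of degree zero in $(\tau,s)$, the function
\begin{align*}
    a \coloneqq \frac{N}{D}
\end{align*}
is therefore bounded and strictly accretive on all of $\{t<0\}$. It satisfies \eqref{eq: nondivergence} by construction.

\section{Proof of Proposition~\ref{prop: main}: positive times}
\label{sec: positive}

For $t>0$, the function $v$ is a constant multiple of $x(x^2+t)^{-\mu}$, and \eqref{eq: chain rule} yields
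\begin{align*}
    \partial_x^2 v = b\,\partial_t v, \qquad b \coloneqq 6-4(1+\mu)\frac{x^2}{x^2+t}.
\end{align*}
We have $\Re b \geq 2-4m>1$ and $|b|\leq14$. Hence $a \coloneqq 1/b$ satisfies \eqref{eq: nondivergence}, with $|a|\leq1$ and $\Re a\geq14^{-2}$. Setting $a\coloneqq1$ on the null set $\{t=0\}$ completes the proof of Proposition~\ref{prop: main}. \qed

\begin{thebibliography}{9}

\bibitem{ABES}
P.~Auscher, S.~Bortz, M.~Egert, and O.~Saari.
\newblock On regularity of weak solutions to linear parabolic systems with measurable coefficients.
\newblock \emph{J. Math. Pures Appl. (9)}, 121:216--243, 2019.

\bibitem{AEK}
P.~Auscher, M.~Egert, and B.~W. Kosmala.
\newblock Singular solutions to parabolic equations in one space dimension.
\newblock Preprint, arXiv:2609.17351, 2026.

\bibitem{DL}
H.~Dong and Z.~Li.
\newblock On one-space dimensional parabolic equations with measurable coefficients: Sobolev estimates and the Alexandrov maximum principle.
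\newblock Preprint, arXiv:2609.25568, 2026.

\bibitem{FM}
J.~Frehse and J.~Meinel.
\newblock An irregular complex-valued solution to a scalar linear parabolic equation.
\newblock \emph{Int. Math. Res. Not. IMRN}, 2008.

\bibitem{Mooney}
C.~Mooney.
\newblock Singularities of complex-valued solutions to linear parabolic equations.
\newblock \emph{Int. Math. Res. Not. IMRN}; also arXiv:1805.02419.

\bibitem{Nash}
J.~Nash.
\newblock Continuity of solutions of parabolic and elliptic equations.
\newblock \emph{Amer. J. Math.}, 80:931--954, 1958.

\end{thebibliography}

\end{document}
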